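\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\ads}{\mathcal{S}}
\newcommand{\scri}{\mathcal{J}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\tf}{\tilde f}
\newcommand{\tl}{\tilde\ell}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{center}
  \LARGE\textbf{The Anti-de~Sitter Gott Universe\\[1ex]
  with Any Number of Particles}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace*{8mm}

\begin{abstract}
  Holst and Matschull showed that two massless particles passing each
  other in 2+1 dimensional anti-de~Sitter space can form a Gott time
  machine, which appears from outside as a rotating BTZ black hole. We
  extend this to $N$ particles with unequal energies and no symmetry,
  assuming that they enter at spacelike separated points and that all
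  pairs pass each other on the same side. Closed timelike curves exist
  exactly when the largest eigenvalue of an explicit $N\times N$ matrix
  exceeds two. They then fill a single connected region behind an event
  horizon, whose final length and angular velocity we obtain in closed
  form, together with a sharp lower bound on the energy needed. The
  spacetime is geodesically complete if it has no closed timelike
  curves. Above the threshold, the completeness known for two particles
  can fail for three, and for every $N\ge4$ it fails on an open set of
  initial data.
\end{abstract}

\section*{Outline}

In 2+1 dimensions, two point particles that pass each other fast enough
are surrounded by closed timelike curves \cite{Gott,Cutler}. Holst and
Matschull \cite{HM} solved the corresponding problem for two massless
particles in anti-de~Sitter space. They found the threshold at which the
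time machine appears and the horizon that bounds it, and they proved
geodesic completeness for non-zero impact parameter. They also showed
that a distant observer sees the particles fall into a rotating BTZ
black hole \cite{BTZ}, just as they form a static one when they collide
head on \cite{Matschull}.

Later work has mostly gone in two directions. One is to multiply the
holonomies of two particles and read off the total mass and spin. This
has been done for massive particles \cite{BS,Krasnov}, and most
generally by Gundlach \cite{Gundlach}. It does not determine the causal
structure, and the threshold for black hole formation is conjectured in
\cite{Gundlach} on the basis of \cite{HM}. The other is to construct
spacetimes with many particles. Lindgren \cite{Lindgren} did this for
any number of them, provided that all meet in one point. There is also
an eternal time machine with two massive particles \cite{DG}, and in
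flat space there are theorems which exclude time machines when the total
momentum is timelike \cite{CFGO,Tiglio}. We know of no determination of
the causal structure for more than two massless particles that miss each
other in anti-de~Sitter space.

The third particle brings a new difficulty. With two particles, a closed
timelike curve has no choice but to go around both. With more, it can
pass some particles on the outside and others on the inside, and it can
change this selection from one turn to the next. So there are infinitely
many essentially different routes to control.

After some preparation in section~\ref{sec:ads}, we construct the
spacetime in section~\ref{sec:space}, using the null half planes of
\cite{HM}. We require that the particles enter at mutually spacelike
separated points, and that all pairs pass each other on the same side.
Both conditions are open, so the solutions depend on the full number of
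$4N-6$ parameters. They include all configurations in which the
particles enter simultaneously, at any distinct angles and with any
energies, with angular momenta of the same sign. The data are encoded in
two symmetric $N\times N$ matrices $A$ and $B$.

In section~\ref{sec:gott} we show that closed timelike curves exist if
and only if the largest eigenvalue of $A$ exceeds two, and that they
fill one connected region. The idea of inferring the interior from the
conformal boundary is taken from \cite{HM}. The new step is a
variational argument that moves a closed timelike curve to the boundary,
whatever its route. We also find the least energy for which $N$
particles can form a time machine.

In section~\ref{sec:btz} we show that this region lies inside a black
hole. Near infinity we locate the event and chronology horizons, and we
compute their lengths. We then turn to geodesic completeness, where the
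two particle solution turns out not to be typical. From three particles
on, a light ray can circle among them forever within a finite affine
length, although no two particles ever meet. The more technical proofs
are collected in the appendix.

\section{Anti-de Sitter Space}
\label{sec:ads}

We set the curvature radius to one, and identify anti-de~Sitter space
$\ads_0$ with the universal covering of $\mathsf{SL}(2,\RR)$, with
metric $\frac12\Tr(x^{-1}\dd x\,x^{-1}\dd x)$ and isometries
$x\mapsto U^{-1}xV$. All we need can be expressed through the action of
the group on the plane. We write $[u,v]=u^1v^2-u^2v^1$ for the invariant
bracket of two vectors, and $e(\beta)=(\cos\beta,\sin\beta)$.

\subsubsection*{The causal order}
A point $x\in\ads_0$ acts on the unwrapped polar angle as an increasing
function $x(\beta)$, with $x(\beta+\pi)=x(\beta)+\pi$. Time translation
by $t$ is the clockwise rotation by $t$. In cylindrical coordinates, $x$
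is $\cosh\rho$ times this rotation plus $\sinh\rho$ times a reflection.
Hence $\beta-x(\beta)$ oscillates between $t-\vartheta$ and
$t+\vartheta$, where $\sin\vartheta=\tanh\rho$. The angle
$\vartheta<\pi/2$ is the time that light needs to get from the central
axis to the radius $\rho$. So $x$ lies in the chronological future of
the unit element if and only if $t>\vartheta$. By homogeneity, the
chronological order is
\begin{equation}
  \label{order}
  x\ll y \quad\Leftrightarrow\quad y(\beta)<x(\beta)
  \quad\text{for all }\beta .
\end{equation}
At the conformal boundary $\scri_0$ these functions become step
functions. We denote by $(\alpha,\beta)$ the boundary point whose step
function equals $\alpha$ on the interval from $\beta$ to $\beta+\pi$. It
is the same point as $(\alpha+\pi,\beta+\pi)$. These are null
coordinates, with $\alpha$ decreasing and $\beta$ increasing towards the
future.

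\subsubsection*{Null planes}
Take two vectors $a=|a|\,e(\alpha)$ and $b=|b|\,e(\beta)$. The equation
$x(\beta)=\alpha$ defines a null plane, the future light cone of the
boundary point $(\alpha+\pi,\beta)$. Points with $x(\beta)>\alpha$ lie
\emph{before} it, and the others off the plane lie \emph{after} it. Let
$a^*=e(\alpha+\pi/2)/|a|$, so that $[a,a^*]=1$, and define $b^*$
likewise. We introduce coordinates $r>0$ and $\tau$ on the plane by
\begin{equation}
  \label{coords}
  x\,b=r\,a,\qquad x\,b^*=(a^*+\tau a)/r .
\end{equation}
The induced metric is $\dd r^2/r^2$. The lines of constant $r$ are light
rays, along which $\tau$ increases towards the future. The limit $r=0$
is a light ray on $\scri_0$. It consists of the points $(\alpha',\beta)$
with $\alpha<\alpha'<\alpha+\pi$ and $\cot(\alpha'-\alpha)=|a|^2\tau$.

Let $T_a$ be the parabolic element $u\mapsto u+[a,u]\,a$. The isometry
$x\mapsto T_a^{-1}xT_b$ acts on the plane as
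\begin{equation}
  \label{jump}
  (r,\tau)\mapsto(r,\ \tau-1+r^2).
\end{equation}
It is a null rotation whose axis is the light ray $r=1$.

\subsubsection*{Light rays}
A future pointing light ray through $x_0$ has the form
$x(s)=x_0+s\,v\,[v,x_0\,\cdot\,]$, with a vector $v$ and an affine
parameter $s$. In terms of the covectors $\ell=[v,\cdot\,]$ and
$\tl=\ell x_0$, it satisfies $\ell x=\tl$. An isometry replaces
$(\ell,\tl)$ by $(\ell U,\tl V)$ and preserves $s$. If the ray crosses
the plane \eqref{coords}, it does so at
\begin{equation}
  \label{raycross}
  r=\frac{\tl(b)}{\ell(a)},\qquad
  \tau=-\frac{\ell(a^*)}{\ell(a)}+r^2\,\frac{\tl(b^*)}{\tl(b)} .
\end{equation}

\section{The Spacetime}
\label{sec:space}

\subsubsection*{Massless particles}
We describe $N\ge2$ particles by vectors
\begin{equation}
  a_n=\sqrt{m_n}\;e(\alpha_n),\qquad b_n=\sqrt{\tilde m_n}\;e(\beta_n),
\end{equation}
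with $m_n,\tilde m_n>0$. The holonomy of the $n$-th particle is given by
$U_n=T_{a_n}$ and $V_n=T_{b_n}$, and its world line is the axis $r=1$ in
the corresponding null plane. Up to a common unit, $m_n$ and
$\tilde m_n$ are its energy minus and plus its angular momentum.

Our first assumption is that the entry points $(\alpha_n+\pi,\beta_n)$
are mutually spacelike separated. We can then label them such that
\begin{equation}
  \label{ordering}
  \alpha_1<\dots<\alpha_N<\alpha_1+\pi,\qquad
  \beta_1<\dots<\beta_N<\beta_1+\pi .
\end{equation}
We extend the labels to all integers, adding $\pi$ to both angles when
$N$ is added to $n$. Thus $a_{n+N}=-a_n$ and $b_{n+N}=-b_n$ describe the
same particle as $a_n$ and $b_n$. The invariants of the configuration
are
\begin{equation}
  A_{ij}=\big|[a_i,a_j]\big|,\qquad B_{ij}=\big|[b_i,b_j]\big| ,
\end{equation}
and the brackets themselves are positive for $i<j<i+N$.

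Any single pair can be brought into the form used in \cite{HM}. In terms
of the energy parameter $\epsilon$ and the signed distance of closest
approach $2\delta$ defined there, one has $A_{ij}=2e^{-\delta}\tan
\epsilon$ and $B_{ij}=2e^{\delta}\tan\epsilon$. Our second assumption is
that all these distances are positive,
\begin{equation}
  \label{corot}
  A_{ij}<B_{ij}\qquad\text{for } 1\le i<j\le N .
\end{equation}
The opposite sense of rotation is the mirror image of this one. The same
condition on the handedness of a family of light rays appears, in flat
space and for another purpose, in Panda's work on Margulis spacetimes
\cite{Panda}. Simultaneous entry means $\alpha_n=\beta_n$, and then
\eqref{corot} holds whenever $\tilde m_n>m_n$ for all $n$.

\subsubsection*{The cut surfaces}
The $n$-th \emph{cut} is the half $r\le1$ of the $n$-th null plane. A
point $x$ common to two cuts would give
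$B_{ij}=|[xb_i,xb_j]|=rr'A_{ij}\le A_{ij}$. So the cuts are disjoint. On
the boundary they are disjoint too, since they lie at different values
of $\beta$.

We open $\ads_0$ along all cuts, and glue each point $x$ on the lower
face of cut $n$ to the point $U_n^{-1}xV_n$ on its upper face. By
\eqref{jump}, an observer who crosses a cut loses $1-r^2$ in the
coordinate $\tau$. Near each cut this is the gravitational field of one
massless particle \cite{HM}, so the result is an exact solution of
Einstein's equations. We call it $\ads$, with the world lines removed,
and we call its conformal boundary $\scri$. Conjugating $x$ by a
reflection of the plane reverses time, and gives the spacetime with the
same $A$ and $B$ and the opposite order of labels. Hence every general
statement about futures has a counterpart about pasts.

To relate two cuts, we expand
\begin{equation}
  \label{hdef}
  a_j=[a_n,a_j]\,(a_n^*+h^A_{nj}\,a_n),\qquad
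  h^A_{nj}=\cot(\alpha_j-\alpha_n)/m_n ,
\end{equation}
define $h^B_{nj}$ in the same way, and put
$c_{nj}(r)=h^A_{nj}-r^2h^B_{nj}$. Let $x=(r,\tau)$ lie on cut $i$ and
$y=(r',\tau')$ on cut $j$, where $i<j<i+N$. With
\begin{equation}
  \xi=c_{ij}(r)-\tau,\qquad \xi'=\tau'-c_{ji}(r'),\qquad
  K=\frac1{A_{ij}}-\frac{rr'}{B_{ij}}>0 ,
\end{equation}
it follows from \eqref{coords} that
\begin{equation}
  \label{xb}
  x\,b_j=\frac{B_{ij}}{r}\Big(\frac{a_j}{A_{ij}}-\xi\,a_i\Big),\qquad
  y\,b_i=\frac{B_{ij}}{r'}\Big(\frac{a_i}{A_{ij}}-\xi'a_j\Big).
\end{equation}
Thus $\xi>0$ says that $x$ lies before plane $j$, and $\xi'>0$ says that
$y$ lies after plane $i$. From
$B_{ij}\Tr(x^{-1}y)=[xb_i,yb_j]+[yb_i,xb_j]$ we get
\begin{equation}
  \label{trace}
  \Tr(x^{-1}y)=2+\frac{A_{ij}B_{ij}}{rr'}\,\big(K^2-\xi\xi'\big).
\end{equation}
If $\xi>0$, then $x^{-1}y$ moves the angle $\beta_j$ backwards by less
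than $\pi$. It moves all angles backwards if and only if it fixes none,
which is the case if and only if its trace is less than two. So
\eqref{order} gives
\begin{equation}
  \label{edge}
  x\ll y\quad\Leftrightarrow\quad \xi>0\ \text{ and }\ \xi\xi'>K^2 .
\end{equation}
By continuity, this also applies when $r$ or $r'$ is zero.

\subsubsection*{Timelike curves}
A timelike curve in $\ads_0$ meets a null plane at most once. A timelike
curve in $\ads$ therefore never crosses the same cut twice in a row, and
we can label its crossings by a set $I\subset\ZZ$ whose successive
elements differ by less than $N$. We call $I$ the \emph{route}, and
write $n^\pm$ for the neighbours of $n$ in $I$. Integers that lie
between two neighbours are \emph{skipped}.

Let $(r_n,\tau_n)$ be the coordinates of the crossing $n$ on the upper
face. Then \eqref{edge} becomes
\begin{equation}
  \label{chain}
  \xi_n>0,\qquad \xi_n\,\xi'_{n^+}>K_n^2 ,
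\end{equation}
where $K_n=1/A_{nn^+}-r_nr_{n^+}/B_{nn^+}$ and
\begin{equation}
  \xi_n=c_{nn^+}(r_n)-\tau_n,\qquad
  \xi_n'=\tau_n+1-r_n^2-c_{nn^-}(r_n).
\end{equation}
Any sequence of points with $0\le r_n\le1$ satisfying \eqref{chain} will
be called a \emph{chain}, and the points are its \emph{vertices}. A
chain is \emph{closed} if it repeats itself after a shift of the labels
by some multiple $qN$ of $N$.

Conversely, every chain whose end points are off the world lines comes
from a timelike curve with these end points. As the inequalities are
strict, we may take $0<r_n<1$ at the inner vertices, and join successive
vertices by timelike curves in $\ads_0$ that avoid the world lines. Such
a curve may run into a further cut. It then reappears at an earlier
$\tau$, follows the light ray along the upper face until it has made up
the difference, and continues as before. This is a causal curve with
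timelike pieces, so it can be deformed into a timelike one.

A vertex with $r_n=1$ can be dropped from a chain, because there is no
jump at this vertex and $\ll$ is transitive. Its two neighbours are then
chronologically related, and hence lie on different cuts. After
relabelling we have a chain with one vertex less.

\subsubsection*{Light rays}
Consider a light ray $(\ell,\tl)$ leaving cut $i$, and put
$f_j=\ell(a_j)$ and $\tf_j=\tl(b_j)$ for $i\le j<i+N$. We choose the
common sign such that $f_i>0$. By \eqref{raycross}, the ray can meet cut
$j$ only if $0<\tf_j/f_j\le1$. The bracket $[a_j,x(s)b_j]$ is linear in
$s$, with slope $-f_j\tf_j$. Its initial value is
$A_{ij}B_{ij}\xi/r$, where $\xi=(f_j/A_{ij}-r\tf_j/B_{ij})/f_i$. So the
ray meets the cut after the affine distance
\begin{equation}
  \label{affine}
  s_j-s_i=\frac{B_{ij}}{\tf_i\tf_j}-\frac{A_{ij}}{f_if_j}.
\end{equation}
By \eqref{corot} this has the sign of $f_j$, and the same formula
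applies to any two cuts met by the ray. It follows that \emph{the next
cut to be crossed is the first one with $j>i$ and $0<\tf_j\le f_j$.}
There the covectors are replaced by $\ell U_j$ and $\tl V_j$.

\section{The Gott Universe}
\label{sec:gott}

The causal structure is governed by a difference operator. For a
sequence $f$ on a route $I$, let
\begin{equation}
  \label{Hdef}
  (H_A^If)_n=\big(1+h^A_{nn^+}-h^A_{nn^-}\big)f_n
  -\frac{f_{n^+}}{A_{nn^+}}-\frac{f_{n^-}}{A_{n^-n}} ,
\end{equation}
and define $H_B^I$ likewise. For $I=\ZZ$ we omit the index $I$. The
equation $H_Af=0$ is a discrete form of Hill's equation
$\psi''+\psi=\sum m_n\delta(\alpha-\alpha_n)\psi$, whose role in three
dimensional gravity is well known \cite{Banados,BFP}.

Let $\ell_n$ be the covector with $\ell_n(a_n)=f_n$ and
$\ell_n(a_{n^+})=f_{n^+}$. From \eqref{hdef} we find
\begin{equation}
  \label{kink}
  \ell_n=\ell_{n^-}+(f-H_A^If)_n\,[a_n,\cdot\,].
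\end{equation}
In particular $H_A^If=0$ means $\ell_n=\ell_{n^-}U_n$, which is the rule
for a light ray with route $I$. We extend $f$ to the skipped sites by
evaluating $\ell_n$ there,
\begin{equation}
  \label{extend}
  f_k=\frac{A_{kn^+}f_n+A_{nk}f_{n^+}}{A_{nn^+}},\qquad n<k<n^+ .
\end{equation}
This preserves positivity, and \eqref{kink} shows that
\begin{equation}
  \label{skip}
  (H_Af)_k=(H_A^If)_k\ \text{ for } k\in I,\qquad
  (H_Af)_k=f_k\ \text{ for skipped } k .
\end{equation}
Finally, we define
\begin{equation}
  \label{theta}
  \theta^A_n[f]=-\frac{\ell_n(a_n^*)}{f_n}
   =h^A_{nn^+}-\frac{f_{n^+}}{A_{nn^+}f_n},
\end{equation}
which is unchanged by the extension. The Wronskian of two sequences on
$\ZZ$,
\begin{equation}
  \label{wron}
  \{\phi,f\}_n=\frac{\phi_nf_{n+1}-\phi_{n+1}f_n}{A_{n,n+1}}
  =\phi_nf_n\big(\theta^A_n[\phi]-\theta^A_n[f]\big),
\end{equation}
satisfies
\begin{equation}
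  \label{green}
  \{\phi,f\}_n-\{\phi,f\}_{n-1}=f_n(H_A\phi)_n-\phi_n(H_Af)_n .
\end{equation}
The same notation will be used with $B$ in place of $A$.

\subsubsection*{The causal structure of $\scri$}
Summing \eqref{kink} over one turn, and using $a_{n+N}=-a_n$, gives
\begin{equation}
  f_n+f_{n+N}=\sum_{n<k<n+N}A_{nk}\,(f-H_Af)_k .
\end{equation}
On the $N$-dimensional space of sequences with $f_{n+N}=e^{z}f_n$, this
says that $H_A=1-G_z^{-1}$. Here $G_z$ is the matrix with entries
$A_{nk}/(1+e^z)$ above the diagonal, $A_{nk}e^z/(1+e^z)$ below it, and
zeros on it. In particular $G_0=A/2$. Let $\lambda$ be the largest
eigenvalue of $A$. By the Perron--Frobenius theorem it has a positive
eigenvector $v$, and as a periodic sequence this satisfies
\begin{equation}
  \label{perron}
  H_Av=(1-2/\lambda)\,v .
\end{equation}
For $z\to\pm\infty$ the matrix $G_z$ becomes strictly triangular, so its
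Perron eigenvalue tends to zero. If $\lambda>2$, it therefore equals one
for some positive and for some negative $z$. This provides two positive
solutions
\begin{equation}
  \label{floquet}
  H_A\phi^\pm=0,\qquad \phi^\pm_{n+N}=e^{\pm\mu}\phi^\pm_n,\qquad\mu>0 .
\end{equation}
The two multipliers are reciprocal because they are the eigenvalues of
$-U_1\cdots U_N$. Expanding this product, we get
$\Tr(U_1\cdots U_N)=2-W(A)$, where
\begin{equation}
  \label{W}
  W(A)=\sum_{k=2}^N\ \sum_{1\le i_1<\dots<i_k\le N}
  A_{i_1i_2}A_{i_2i_3}\cdots A_{i_ki_1}.
\end{equation}
This increases with every $A_{ij}$. If $A$ is rescaled such that
$\lambda=2$, there is a periodic solution, and so $W(A)=4$. Hence
$\lambda>2$ is equivalent to $W(A)>4$. By \eqref{corot} we then also
have $W(B)>W(A)>4$, and there are positive solutions $\chi^\pm$ of
$H_B\chi=0$ with multipliers $e^{\pm\nu}$. The exponents are given by
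\begin{equation}
  \label{munu}
  4\cosh^2(\mu/2)=W(A),\qquad 4\cosh^2(\nu/2)=W(B),\qquad \mu<\nu .
\end{equation}

A positive solution of $H_Af=0$ describes a light ray on $\scri$ that
crosses all cuts in order, leaving cut $n$ at $\tau=\theta^A_n[f]$.
Indeed, these points satisfy \eqref{chain} with $r_n=0$ and equality in
the second condition. For $f=\phi^\pm$ the ray is closed, and $\phi^+$
gives the earlier one. The two closed rays divide $\scri$ into a past
part $\Lambda_-$, a strip $\Gamma$, and a future part $\Lambda_+$. A ray
inside $\Gamma$ belongs to a positive combination of $\phi^+$ and
$\phi^-$, and so it converges to the earlier closed ray. Consequently,
every point of $\Gamma$ lies in the future of every other one.

\subsubsection*{Closed timelike curves}
We now prove the following statement, in which $I^\pm$ denote the
chronological future and past.
\begin{quote}
  \emph{The spacetime $\ads$ contains closed timelike curves if and only
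  if $\lambda>2$, or equivalently $W(A)>4$. The region $\Delta$ which
  they fill is then $I^+(\Gamma)\cap I^-(\Gamma)$. It is connected, and
  any two of its points lie on a common closed timelike curve.}
\end{quote}
The first step is to eliminate the times from \eqref{chain}. Fix a
periodic route $I$ and the radii $r_n$. The sums $d_n=\xi_n+\xi'_n$ do
not depend on $\tau_n$. Neither does the quadratic form
\begin{equation}
  \label{Q}
  Q_r(f)=\sum_n\big(d_nf_n^2-2K_nf_nf_{n^+}\big),
  \qquad Q_r=H_A^I-R\,H_B^I\,R ,
\end{equation}
where the sum runs over one period and $R=\mathrm{diag}(r_n)$. Let
$\kappa(r)$ be its lowest eigenvalue. All $K_n$ are positive, so this
eigenvalue is simple and has a positive eigenvector.

A closed chain with the given radii exists if and only if
$\kappa(r)>0$. For if there is one, then $Q_r$ is the sum of the
positive definite forms
$\xi_nf_n^2-2K_nf_nf_{n^+}+\xi'_{n^+}f_{n^+}^2$. Conversely, let $f$ be
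the positive eigenvector, and choose $\tau_n$ such that
\begin{equation}
  \label{choice}
  \xi_n=K_nf_{n^+}/f_n,\qquad\text{and thus}\qquad
  \xi'_n=K_{n^-}f_{n^-}/f_n+\kappa .
\end{equation}
For $\kappa>0$ this solves \eqref{chain}. In particular, if $\lambda>2$,
then \eqref{perron} gives a closed chain with $I=\ZZ$ and $r=0$. It
persists for small positive radii, so there are closed timelike curves.

Next, call two vertices \emph{equivalent} if there is a chain from each
to the other. All vertices of a closed chain are equivalent. Two nearby
closed chains can be turned into each other by moving one vertex at a
time, so they belong to the same class. For fixed $r$, the times allowed
by \eqref{chain} form a convex set. The class of a closed chain
therefore depends only on the route and on the connected component of
\begin{equation}
  \{\,r:\ 0\le r_n\le1,\ \kappa(r)>0\,\}
\end{equation}
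in which its radii lie.

Now take any closed chain, and maximize $\kappa$ over its component. The
maximum is attained within the component, since $\kappa$ vanishes on its
boundary relative to the cube. If some $r_n$ equals one at the maximum,
we drop this vertex and start again with a shorter closed chain in the
same class. A closed chain has at least two vertices, so after finitely
many steps we reach a maximum with all $r_n<1$.

Let $f$ be the normalized positive eigenvector at this maximum, and
$\tf_n=r_nf_n$. First order perturbation theory gives
\begin{equation}
  \partial\kappa/\partial r_n=-2f_n\,(H_B^I\tf)_n .
\end{equation}
This vanishes if $r_n>0$. If $r_n=0$, it cannot be positive at a
maximum, and it cannot be negative by \eqref{Hdef}, because $\tf_n=0$
and $\tf\ge0$. Hence at every vertex
\begin{equation}
  \label{optimal}
  (H_B^I\tf)_n=0,\qquad (H_A^If)_n=\kappa f_n .
\end{equation}
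The first equation implies that $\tf$ is either zero or strictly
positive. In the latter case it is the ground state of $H_B^I$, which is
then positive semidefinite. In both cases, scaling $r$ down to zero does
not decrease $Q_r$. So our closed chain is equivalent to one on $\scri$.

Extend $f$ to all integers. By \eqref{skip} and \eqref{optimal} we have
$H_Af>0$ everywhere. Taking the scalar product with $v$ over one period
and using \eqref{perron}, we find $\lambda>2$. This proves the threshold
condition.

The chain on $\scri$ given by \eqref{choice} has the times
$\tau_n=\theta^A_n[f]$. By \eqref{green}, the Wronskians
$\{\phi^\pm,f\}_n$ are strictly decreasing in $n$. But after one period
they are multiplied by $e^{\pm q\mu}$. So the one with $\phi^+$ is
negative and the one with $\phi^-$ is positive. By \eqref{wron}, the
chain lies in $\Gamma$.

Every closed timelike curve crosses some cuts, and is thus equivalent to
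the points of $\Gamma$. Conversely, a point in
$I^+(\Gamma)\cap I^-(\Gamma)$ lies on a closed timelike curve through
$\Gamma$, which can be pushed slightly off the boundary. The same holds
for any two such points together, and this completes the proof.

The matrix $B$ has dropped out of the threshold. For $N=2$ the condition
is $A_{12}>2$, which is the inequality $e^{-\delta}\tan\epsilon>1$ of
\cite{HM}. For three particles it reads
\begin{equation}
  A_{12}^2+A_{23}^2+A_{13}^2+A_{12}A_{23}A_{13}>4 .
\end{equation}
So three particles can form a time machine when each pair has little
more than half the value of $A_{ij}$ that it would need alone.

\subsubsection*{The minimal energy}
The sum of the $m_n$ is the total energy minus the total angular
momentum. It is the trace of $\sum a_na_n^T$, and so its least value
over all frames is twice the square root of the determinant,
\begin{equation}
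  \mathcal{E}=2\,\Big(\sum_{i<j}A_{ij}^2\Big)^{1/2}.
\end{equation}
We work in a frame where this value is attained, and assume $\lambda>2$.
Let $\eta_n=\alpha_{n+1}-\alpha_n$, and let $e^{y_n}$ be the ratio of
the values of $\phi^+_k/\sqrt{m_k}$ at $k=n+1$ and $k=n$. Over one
period, the $\eta_n$ add up to $\pi$ and the $y_n$ to $\mu$. Multiplying
$(H_A\phi^+)_n=0$ by $m_n/\phi_n^+$ and summing gives
\begin{equation}
  \mathcal{E}=2\sum_{n=1}^N\frac{\cosh y_n-\cos\eta_n}{\sin\eta_n}
  =2\sum_{n=1}^N\Big(\tan\frac{\eta_n}2
    +\frac{2\sinh^2(y_n/2)}{\sin\eta_n}\Big).
\end{equation}
The summand is jointly convex in $y_n$ and $\eta_n$. For the second term
this follows because $u^2/w$ is convex for $u\ge0$ and $w>0$, increasing
in $u$ and decreasing in $w$, while $|\sinh(y/2)|$ is convex and
$\sin\eta$ is concave. Jensen's inequality yields
\begin{equation}
  \label{bound}
  \mathcal{E}\ \ge\ 2N\,\frac{\cosh(\mu/N)-\cos(\pi/N)}{\sin(\pi/N)} .
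\end{equation}
Equality requires equal $\eta_n$, by strict convexity of the tangent,
and then equal $y_n$. It therefore holds exactly for equally spaced
angles and equal $m_n$. The same inequality relates $B$ to $\nu$.

In particular, a time machine needs $\mathcal{E}>2N\tan(\pi/2N)$, and
every such value is sufficient for a regular polygon. The minimal energy
is $4$ for two particles and $2\sqrt3$ for three, and it decreases to
$\pi$. For $N\to\infty$, \eqref{bound} becomes the known energy bound
$\mathcal{E}\ge\pi+\mu^2/\pi$ on a Virasoro orbit \cite{BFP}. A related
optimization for point interactions of equal strength is studied in
\cite{Exner}.

\section{The BTZ Wormhole}
\label{sec:btz}

Let $\lambda>2$. Following \cite{BTZ,HM}, we regard the closed timelike
curves as a singularity. The boundary then splits into the two separate
infinities $\Lambda_\pm$. To find the horizons we have to know which
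points can send a signal to the part of $\scri$ before one of the closed
light rays. The following answer is derived in the appendix.
\begin{quote}
  \emph{There is an $r_*>0$ with the following property. Let $\phi$ be
  $\phi^+$ or $\phi^-$. A point $(r,\tau)$ on the upper face of cut $n$,
  with $0\le r<r_*$, lies in the past of the part of $\scri$ before the
  closed ray $\phi$ if and only if}
  \begin{equation}
    \label{signal}
    \tau<\theta^A_n[\phi]-r^2\,\theta^B_n[\chi^-].
  \end{equation}
\end{quote}
For two particles one can take $r_*=1$.

\subsubsection*{The event horizons}
Take $\phi=\phi^+$ and $r=0$. Then \eqref{signal} says that no signal
from $\Gamma$ reaches $\Lambda_-$, even through the interior. This is an
instance of the time delay property discussed by Gao and Wald
\cite{GW}, here in the presence of closed timelike curves. Since
$\Delta$ lies in the future of $\Gamma$, \emph{no closed timelike curve
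is visible from $\Lambda_-$}. All of them are behind the event horizon
$\partial I^-(\Lambda_-)$. By time reversal, none of them can be
influenced from $\Lambda_+$.

For $r>0$, equality in \eqref{signal} describes the light rays given by
the two sequences $\phi^+$ and $\chi^-$, with any relative
normalization. By \eqref{raycross} they cross the cuts at
$r_n=\chi^-_n/\phi^+_n$. If one of these radii is small enough, then all
later ones are below $r_*$. The ray then crosses all further cuts in
order, and remains on the horizon forever. Between two cuts these rays
span a null plane, and the pieces fit together smoothly.

After one turn, the radius of such a ray is multiplied by
$e^{-\mu-\nu}$. The rays therefore form a circle, and as the transverse
metric is $\dd r^2/r^2$, its length is
\begin{equation}
  \label{length}
  L=\mu+\nu
  =2\operatorname{arcosh}\tfrac12\sqrt{W(A)}
  +2\operatorname{arcosh}\tfrac12\sqrt{W(B)} .
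\end{equation}
This is the final length of the black hole horizon. Its time reverse,
the white hole horizon $\partial I^+(\Lambda_+)$, is generated near
infinity by $\phi^-$ and $\chi^+$, and it has the same length.

\subsubsection*{The chronology horizon}
Every point of $\scri$ before the later closed ray precedes a point of
$\Gamma$. So \eqref{signal} with $\phi=\phi^-$ describes $I^-(\Gamma)$,
and its time reverse describes $I^+(\Gamma)$. For small $r$, the region
$\Delta$ thus meets cut $n$ in the set
\begin{equation}
  \theta^A_n[\phi^+]-r^2\theta^B_n[\chi^+]\ <\ \tau\ <\
  \theta^A_n[\phi^-]-r^2\theta^B_n[\chi^-].
\end{equation}
Near infinity the chronology horizon consists of two null planes. The
same computation as above shows that both have the length $\nu-\mu$.

For $N=2$ these formulas hold on the whole of the cuts, and describe the
horizons of \cite{HM}. For $N\ge3$, the horizons further inside are
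characterized by the futures and pasts of $\Gamma$ and $\Lambda_\pm$,
but we have no closed expression for their shape.

\subsubsection*{The angular velocity}
A neighbourhood of a closed light ray on $\scri$ contains no world line,
and is glued together from $N$ pieces of $\ads_0$ in cyclic order. Its
holonomy is given by $U_1\cdots U_N$ and $V_1\cdots V_N$, with
eigenvalues $-e^{\pm\mu}$ and $-e^{\pm\nu}$. It therefore carries the
geometry and the two Killing vectors of the BTZ solution with horizon
lengths $\nu\pm\mu$. The computation of the angular velocity in
\cite{HM} uses only these Killing vectors, and gives
\begin{equation}
  \omega=\frac{\nu-\mu}{\nu+\mu}.
\end{equation}
The derivation of \eqref{signal} also applies at the threshold
$\lambda=2$, with $\phi=v$ and $\mu=0$. There we get an extremal
wormhole with $L=\nu$ and $\omega=1$, and no closed timelike curves.

If the particles enter simultaneously and $\tilde m_n>m_n$, there is a
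safe way through the wormhole. The central axis $x(\beta)=\beta-t$
crosses all $N$ null planes at $t=0$, at the radii
$\sqrt{\tilde m_n/m_n}>1$, so it misses all cuts. Moreover, it is never
after one plane and before another. Hence it does not meet $\Delta$.

\subsubsection*{Geodesic completeness}
Let us restore the region $\Delta$ and allow any value of $\lambda$. We
call $\ads$ complete if every geodesic of finite affine length has an
end point, in $\ads$ or on a world line. The appendix contains the
proofs of the following two statements.
\begin{quote}
  \emph{The spacetime is complete if $\lambda\le2$. It is also complete
  if $B$ is a multiple of $A$.}

  \emph{For $N=3$ there are spacetimes with an incomplete closed light
  ray. For every $N\ge4$ there is a non-empty open set of data
  satisfying \eqref{ordering} and \eqref{corot} for which the spacetime
  contains incomplete light rays.}
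\end{quote}
The first statement contains the completeness result of \cite{HM}, as
$B$ is always a multiple of $A$ for two particles. It also covers any
number of particles that enter simultaneously with a common impact
parameter.

The closed ray in the second statement is blue shifted on every circuit,
like the one in the Misner universe \cite{Misner}. For two particles
this happens only in a head on collision. With three it is possible at
finite impact parameters, because the inequality $\mu<\nu$ can fail for
a route that skips some cuts. A fourth particle can make the effect
stable, by steering nearby rays back towards the closed one.

We do not know whether three particles are enough for an open set of
incomplete spacetimes. Nor does our construction cover pairs that pass
each other on opposite sides, since their cuts intersect.

\appendix
\section*{Appendix}
\renewcommand{\thesection}{A}
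\setcounter{equation}{0}

It remains to derive the condition \eqref{signal}, and to prove the two
statements about geodesics.

\subsubsection*{Signals to the boundary}
Let $P=(r_0,\tau_0)$ lie on cut $0$, and write $\chi=\chi^-$. Every
point of $\scri$ before the closed ray $\phi$ precedes a point on a cut
that is still before this ray. It is therefore enough to consider chains
from $P$ to such points. Since $\nu>\mu$, there is a constant $C_1$,
depending only on the spacetime, such that the normalization
$\chi_0=r_0\phi_0$ implies
\begin{equation}
  \label{decay}
  \chi_k\le C_1r_0\,\phi_k,\qquad \chi_k\le C_1r_0\,\phi_{k+1}
  \qquad\text{for all } k\ge0 .
\end{equation}

Suppose first that $P$ violates \eqref{signal}, but that there is such a
chain. Choose one with the fewest vertices, and let $p$ be its last
label, so that $r_p=0$. Keep both end points fixed, and define $Q_r$ by
the sum in \eqref{Q}, with $d_0=\xi_0$ and $d_p=\xi'_p$ at the ends. As
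before, a chain with given inner radii exists if and only if
$\kappa>0$. We maximize $\kappa$ over these radii. None of them equals
one at the maximum, as the chain could then be shortened. So
\eqref{optimal} holds at all inner vertices. The first and last rows of
the eigenvalue equation read
\begin{equation}
  \label{ends}
  \tau_0+\kappa=\theta^A_0[f]-r_0^2\,\theta^B_0[\tf],\qquad
  \xi_p'=\frac{f_{p^-}}{A_{p^-p}f_p}+\kappa ,
\end{equation}
where the term with $\theta^B$ is absent if $r_0=0$.

Extend $f$ and $\tf$ to the skipped sites, and normalize $\phi_0=f_0$
and $\chi_0=\tf_0$. Let $w_n=\{\phi,f\}_n$, and let
$\tilde w_n=\{\chi,\tf\}_n$ be formed with $B$. The second equation in
\eqref{ends} says that the end point is later than the boundary ray
which arrives with the covector $\ell_{p-1}$. It is also earlier than
the closed ray, and so $w_{p-1}>0$. The first equation and the violation
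of \eqref{signal} give $w_0<\tilde w_0$. By \eqref{skip} and
\eqref{green}, $w_n$ is decreasing. Hence
\begin{equation}
  \label{sandwich}
  0<w_{p-1}\le\dots\le w_0<\tilde w_0 .
\end{equation}
For $r_0=0$ we have $\tilde w_0=0$, which is already a contradiction.

If no site is skipped, then $\tilde w_n$ is constant, and equal to
$-\chi_p\tf_{p-1}/B_{p-1,p}\le0$. This also contradicts
\eqref{sandwich}. Otherwise, let $k$ be the first skipped site. Then
$w_k=w_{k-1}-\phi_kf_k$ is positive and $\tilde w_{k-1}=\tilde w_0$, so
that
\begin{equation}
  \phi_kf_k<w_{k-1}<\tilde w_{k-1}\le\chi_{k-1}\tf_k/B_{k-1,k}.
\end{equation}
At the vertices we have $\tf\le f$. By \eqref{extend} and \eqref{corot}
this implies $\tf_k\le C_2f_k$, where $C_2$ is the largest ratio
$B_{ij}/A_{ij}$. With \eqref{decay} we get $B_{k-1,k}<C_1C_2\,r_0$. This
is impossible for $r_0<r_*$, if we take $r_*$ smaller than all
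$B_{ij}/(C_1C_2)$.

For the converse we also require $r_*<1/C_1$. Let $P$ satisfy
\eqref{signal}. The case $r_0=0$ is trivial, so let $r_0>0$. Take a
large integer $p$, and let $\tf$ be the solution of $H_B\tf=0$ with
$\tf_0=\chi_0=r_0\phi_0$ and $\tf_p=0$. It is a combination of
$\chi^\pm$ with $0<\tf_n\le\chi_n$ for $0\le n<p$, and it converges to
$\chi$ as $p\to\infty$. Let $f$ be a solution of $H_Af=0$ with
$f_0=\phi_0$ and $\theta_0^A[f]$ slightly less than $\theta_0^A[\phi]$.
Then $\{\phi,f\}$ is a positive constant, and $f_n\ge\phi_n$ for
$n\ge0$.

By \eqref{decay} all ratios $\tf_n/f_n$ are less than one. So the light
ray defined by $f$ and $\tf$ crosses the cuts in order, and ends on
$\scri$ at cut $p$, before the closed ray. For large $p$ it starts at
the radius $r_0$ and later than $P$. Hence $P$ lies in the past of its
end point.

For $N=2$ no site can be skipped. Also $\chi_n/\phi_n$ is then a
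decreasing geometric sequence, so both directions hold for all $r_0<1$.

\subsubsection*{Complete spacetimes}
Consider a geodesic of finite affine length without an end point. It
must cross the cuts transversally infinitely often, since otherwise it
would end as a geodesic of $\ads_0$. Successive crossings lie on
different cuts. The affine length of the segment between them tends to
zero, and so the trace in \eqref{trace} tends to two. On the other hand,
\begin{equation}
  \frac{A_{ij}B_{ij}}{rr'}\,K^2\ \ge\ \Big(1-\frac{A_{ij}}{B_{ij}}\Big)^2
\end{equation}
is bounded away from zero. Hence $\xi\xi'>0$ on all late segments. Such
a segment runs from an upper to a lower face, or from a lower to an
upper face. All late crossings therefore have the same direction. By
time reversal, we may assume that they go from the lower to the upper
face. They define a route $I$, whose elements we number by $k$.

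We develop the geodesic into a single geodesic of $\ads_0$. After an
isometry it is $x(s)=e^{sX}$, and the crossings are at parameters $s_k$
that increase to zero. Let $\hat a_k$ be the vector $a$ of the $k$-th
cut, multiplied by the product of the matrices $U$ of the earlier
crossings, and define $\hat b_k$ likewise. Then
\begin{equation}
  x(s_k)\,\hat b_k=r_k\,\hat a_k,\qquad
  [\hat a_k,\hat a_{k+1}]=A_k,\qquad [\hat b_k,\hat b_{k+1}]=B_k ,
\end{equation}
where $A_k<B_k$ are the invariants of the two cuts involved. By
\eqref{kink}, every component of $\hat a_k$ is annihilated by $H_A^I$,
and every component of $\hat b_k$ by $H_B^I$.

The bilinear form $g(u,u')=[Xu,u']$ is symmetric, and the direction of
the crossings means that $g(\hat b_k,\hat b_k)>0$. With
$\delta_k=s_{k+1}-s_k$ we have
\begin{equation}
  r_kr_{k+1}A_k=[\hat b_k,e^{\delta_kX}\hat b_{k+1}]
  =\big(1+o(1)\big)B_k-\big(1+o(1)\big)\delta_k\,
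   g(\hat b_k,\hat b_{k+1}).
\end{equation}
So for large $k$ we have $g(\hat b_k,\hat b_{k+1})\ge C/\delta_k$, with
a constant $C>0$.

It follows that the directions of the $\hat b_k$ converge. They always
turn in the same sense, by less than $\pi$ per step. If $g$ is definite,
the angle of each step, measured with $g$, is $O(\delta_k)$, and this is
summable. If it is not, the set $g(u,u)>0$ consists of two opposite
convex sectors. Vectors with a positive product lie in the same one, so
the total angle is bounded.

Let $e$ be the limiting unit vector. Since $x(s_k)$ tends to the unit
element, the $\hat a_k$ have the same limiting direction. For large $k$,
the sequences $f_k=e\cdot\hat a_k$ and $\tf_k=e\cdot\hat b_k$ thus
satisfy
\begin{equation}
  \label{zeno}
  H_A^If=0,\qquad H_B^I\tf=0,\qquad 0<\tf_k\le2f_k,\qquad
  \tf_k\tf_{k+1}\to\infty .
\end{equation}
We show that this is impossible in the two cases claimed.

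Let $\lambda\le2$, and extend $f$ to the skipped sites. By \eqref{skip},
\eqref{green} and \eqref{perron}, the Wronskian $\{v,f\}_n$ does not
increase. It cannot become negative, as $f/v$ would then decrease at
least linearly and change sign. So $f/v$ is non-decreasing with bounded
increments, and the total decrease of the Wronskian is finite. Each
skipped site lowers it by at least a fixed amount, and so does every
site if $\lambda<2$. Hence $\lambda=2$, and only finitely many sites are
skipped. Then $\tf$ is eventually a combination of $\chi^\pm$. Being
unbounded, it grows exponentially, whereas $f$ grows at most linearly.
This contradicts \eqref{zeno}.

Now let $B=cA$ with $c>1$. For $i<n<j$ with $n-i<N$ and $j-n<N$,
equation \eqref{hdef} gives
\begin{equation}
  \label{hdiff}
  h^A_{nj}-h^A_{ni}=\frac{[a_i,a_j]}{A_{in}A_{nj}} .
\end{equation}
The brackets of the $a$'s and of the $b$'s have the same signs. So
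$cH_B^I=H_A^I+c-1$ on every route, and $H_A^I\tf=(1-c)\tf$. The
Wronskian $w_k=(f_k\tf_{k+1}-f_{k+1}\tf_k)/A_k$ then satisfies
$w_k-w_{k-1}=(c-1)f_k\tf_k$.

The coefficients in \eqref{Hdef} take only finitely many values. By
positivity, $f_{k+1}/f_k$ and $\tf_{k+1}/\tf_k$ are therefore bounded
above. With \eqref{zeno} it follows that $f_k\tf_k\to\infty$, so that
$w_k\ge(c-1)f_k\tf_k$ for large $k$. But then
\begin{equation}
  \frac{\tf_{k+1}/f_{k+1}}{\tf_k/f_k}
  =1+\frac{A_kw_k}{\tf_kf_{k+1}}
  \ \ge\ 1+(c-1)A_k\,\frac{f_k}{f_{k+1}} .
\end{equation}
The right hand side exceeds one by a fixed amount. So $\tf_k/f_k$ is
unbounded, again contradicting \eqref{zeno}.

\subsubsection*{Incomplete light rays}
Take three particles with $A_{13}=A_{23}=\sqrt Y$ and $A_{12}=Z$. Any
positive values can be realized by vectors ordered as in
\eqref{ordering}. Consider the route of period six that contains
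$1,3,5,6$ and skips $2$ and $4$. It crosses the cuts of the particles
$1,3,2,3$ in turn. Put $F_n=f_n$ if $n$ is divisible by three, and
$F_n=\sqrt Yf_n$ otherwise. By \eqref{hdiff}, the equation $H_A^If=0$
becomes
\begin{equation}
  \label{example}
  \begin{aligned}
    F_1+F_5&=(Y-Z)\,F_3, &\qquad F_3+F_6&=\sigma F_5,\\
    F_5+F_7&=(Y+Z)\,F_6, & F_6+F_9&=F_7,
  \end{aligned}
\end{equation}
with $\sigma=1$. The factor $\sigma$ is inserted for later use, and
corresponds to replacing $U_5$ by $U_5^\sigma$. The values at the
skipped sites are $F_2=F_1+ZF_3$ and $F_4=F_5+ZF_3$. The same equations
hold for $B$. We choose the following data, and list solutions with
$F_{n+6}=3F_n$.
\begin{center}
  \begin{tabular}{c|cc|cccccc}
        & $Y$ & $Z$ & $F_1$ & $F_2$ & $F_3$ & $F_4$ & $F_5$ & $F_6$\\
    \hline
    $A$ & $14/3$ & $4/3$  & 8 & 16 & 6 & 20 & 12 & 6\\
    $B$ & $19/3$ & $11/3$ & 7 & 29 & 6 & 31 & 9  & 3
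  \end{tabular}
\end{center}
The condition \eqref{corot} holds. Multiplying the second solution by
$9/10$, the ratios $r_n=\tf_n/f_n$ for $n=1,\dots,6$ are
\begin{equation}
  \tfrac9{10}\,\big(\tfrac78\varrho,\ \tfrac{29}{16}\varrho,\ 1,\
  \tfrac{31}{20}\varrho,\ \tfrac34\varrho,\ \tfrac12\big),
  \qquad \varrho=\sqrt{14/19}\approx0.86 .
\end{equation}
They are below one on the route and above one at the skipped sites. By
the rule following \eqref{affine}, this is a light ray in $\ads$. After
one circuit both covectors are multiplied by three, so the ray is
closed. By \eqref{affine}, each circuit has one ninth of the affine
length of the previous one. The ray is therefore incomplete.

Now add a fourth particle with the vectors $\sqrt\eps\,a_2$ and
$\sqrt\eps\,b_2/r_5$, where $\eps$ is small. For the moment it is
parallel to particle two. Its ratio $\tf/f$ on the closed ray is
$r_2/r_5>1$ next to site $2$, and exactly one next to site $5$. A nearby
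ray misses the new cut at the first place, and may or may not cross it
at the second. If it does, then $\sigma$ becomes $1+\eps$ for $A$, and
$1+\eps/r_5^2$ for $B$.

The matrix that acts on the covector during one circuit has, by
\eqref{example}, the trace
\begin{equation}
  D=\sigma\,(Y^2-Z^2-2Y)-2Y+2 .
\end{equation}
For $\sigma=1$ this is $10/3$ for both $A$ and $B$. The coefficient of
$\sigma$ is $32/3$ for $A$ and $14$ for $B$. So crossing the new cut
raises $D_B-D_A$ by $\gamma\eps$, where $\gamma=14/r_5^2-32/3>0$. We now
increase $B_{12}$ by an amount of order $\eps$, chosen to lower $D_B$ by
$\gamma\eps/2$. Then
\begin{equation}
  \label{drift}
  D_B-D_A=\pm\gamma\eps/2+O(\eps^2),
\end{equation}
with the upper sign for a circuit that crosses the new cut, and the
lower sign for one that misses it.

At the beginning of a circuit, write the covectors of a ray as
\begin{equation}
  \ell=u\,(\ell_++\zeta\,\ell_-),\qquad
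  \tl=\tilde u\,(\tl_++\tilde\zeta\,\tl_-).
\end{equation}
Here $\ell_+$ and $\tl_+$ belong to the closed ray, and $\ell_-$ and
$\tl_-$ are eigenvectors of the unperturbed matrices with eigenvalue
$1/3$. The perturbed matrices differ from these by $O(\eps)$. As the
unperturbed ones divide $\zeta$ and $\tilde\zeta$ by nine, a bound
$|\zeta|,|\tilde\zeta|\le C\eps$ with suitable $C$ is preserved by both
kinds of circuit. Under this bound, $u$ and $\tilde u$ are multiplied by
the larger eigenvalues of the respective matrices, up to $O(\eps^2)$. By
\eqref{drift}, the variable $t=\log(\tilde u/u)$ therefore changes in
one circuit by
\begin{equation}
  \pm\tfrac3{16}\gamma\eps+O(\eps^2).
\end{equation}

All ratios $\tf_n/f_n$ equal their unperturbed values times
$e^t(1+O(\eps))$. Fix a small $t_0>0$, independent of $\eps$, and then
take $\eps$ much smaller. For $|t|\le t_0$ the ray crosses the three old
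cuts in the same pattern as the closed ray. For $t<-t_0/2$ it crosses
the new cut and $t$ increases. For $t>t_0/2$ it misses the new cut and
$t$ decreases. As the steps are of order $\eps$, the ray stays in
$|t|\le t_0$ forever.

Both $u$ and $\tilde u$ grow by a factor close to three per circuit, so
the total affine length \eqref{affine} is finite. For given $\zeta$ and
$\tilde\zeta$, only countably many initial values of $t$ lead to a ray
that hits a world line. All others give incomplete light rays in $\ads$.

Finally, we make the data satisfy \eqref{ordering} and \eqref{corot}
strictly. Rotate the new vector $a$ by the angle $\eps^3$ and the new
vector $b$ by the angle $\eps^2$. For $N>4$, add further particles in
fixed directions compatible with \eqref{ordering}, with $|a|=\eps^2$ and
$|b|=\eps$. Their cuts are missed by the rays in question. Neither of
these changes affects the estimates above, and the same is true of any
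further change of the data that is sufficiently small. The incomplete
spacetimes therefore contain an open set for every $N\ge4$.

\end{document}
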